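# When is the Gaffney Laplacian on a metric graph closed?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kostenko and Nicolussi proved that the Gaffney Laplacian on a metric graph is closed if there are finitely many finite volume ends, and not closed if one of these ends is not free. We give a necessary and sufficient condition valid for every metric graph. If balls of a fixed radius around the finite volume ends have bounded volume, the condition says that these ends are uniformly separated. We also characterize geometrically the trees on which the operator is closed after a bi-Lipschitz change of edge lengths. Finally, we show that closedness itself is not bi-Lipschitz invariant, even for trees.

## 1. Introduction

Let $\mathcal G$ be an infinite, connected, locally finite, simple metric graph with finite edge lengths and path metric $\varrho$. Write $\|\cdot\|$ for the $L^2$ norm. On the Sobolev space $H^1=H^1(\mathcal G)$ put
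$$E(f,g)=\int_{\mathcal G}(f'g'+fg),\qquad E(f)=E(f,f),\qquad E_A(f)=\int_A(|f'|^2+f^2).$$
The *Gaffney Laplacian* $\mathbf H_G$ acts as $f\mapsto -f''$ on those $f\in H^1$ that have $f''\in L^2$ and satisfy the Kirchhoff conditions. It commutes with complex conjugation, so we work with real functions.

Let $\mathfrak C$ be the space of ends, and let $\mathfrak C_0$ be the set of ends that have a neighbourhood of finite volume. An end is *free* if it is isolated in $\mathfrak C$.

### Known results

Building on [KMN], Kostenko and Nicolussi proved the following [KN, Theorem 3.12].

* **(KN1)** If $\mathfrak C_0$ is finite, then $\mathbf H_G$ is closed.
* **(KN2)** If some end in $\mathfrak C_0$ is not free, then $\mathbf H_G$ is not closed.

This settles graphs of finite total volume and Cayley graphs. It leaves open the case of infinitely many finite volume ends, all of them free. In that case [KN, §4] gives one obstruction (small subgraphs with more ends than boundary vertices) and shows that both outcomes occur. It poses the problem of a complete answer already for a ray with a graph attached at each vertex [KN, Remark 4.4]. I know of no later solution.

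### New results

A finite volume end has connected neighbourhoods of arbitrarily small volume, and hence of arbitrarily small diameter. So $\varrho$ extends by limits to $\mathcal G\cup\mathfrak C_0$, and we put $B(\gamma,r)=\{x\in\mathcal G:\varrho(x,\gamma)<r\}$.

We call $\mathfrak C_0$ *uniformly separated* if the distances between its distinct elements have a positive lower bound. The *$r$-clusters* are the classes of the equivalence relation on $\mathfrak C_0$ generated by $\varrho(\gamma,\gamma')<r$.

For $\gamma\in\mathfrak C_0$ and an open set $\Omega\subset\mathcal G$, let
$$V(\gamma,\Omega)=\{g\in H^1:\ g=0\text{ off }\Omega\text{ and at all ends other than }\gamma\}.$$
For a Borel set $A\subset\Omega$, define an outer and an inner capacity:
$$\operatorname{Cap}(\gamma,A,\Omega)=\inf\{E(\psi):\psi\in V(\gamma,\Omega),\ \psi=1\text{ on }A\cup\{\gamma\}\},$$
$$\operatorname{cap}(\gamma,A)=\inf\{E_A(f):f\in H^1,\ f(\gamma)=1\}.$$

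**Definition.** The pair $(A,\Omega)$ is a *$K$-cell* of $\gamma$ if $\operatorname{Cap}(\gamma,A,\Omega)$ is finite and at most $K\operatorname{cap}(\gamma,A)$.

If the outer capacity is finite, then $\gamma$ is free and $\operatorname{cap}\le\operatorname{vol}A\le\operatorname{Cap}$. Thus $K\ge1$, and in a cell both capacities are comparable to the volume of $A$.

For a free end $\gamma\in\mathfrak C_0$, let $h_\gamma$ minimize $E$ among the functions equal to $1$ at $\gamma$ and $0$ at all other ends.

**Theorem 1 (all graphs).** Fix any $r>0$. The operator $\mathbf H_G$ is closed if and only if both of the following hold.

* **(C)** There is $K$ such that every finite volume end has a $K$-cell.
* **(S)** There is $\varepsilon>0$ such that $\|\sum a_\gamma h_\gamma\|^2\ge\varepsilon\sum a_\gamma^2\|h_\gamma\|^2$ for all finite sums over ends of a single $r$-cluster.

In particular, if $\mathfrak C_0$ is uniformly separated, then $\mathbf H_G$ is closed if and only if (C) holds.

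**Theorem 2 (a metric criterion).** Suppose that $\sup_{\gamma\in\mathfrak C_0}\operatorname{vol}B(\gamma,r_0)<\infty$ for some $r_0>0$. Then $\mathbf H_G$ is closed if and only if $\mathfrak C_0$ is uniformly separated.

Every neighbourhood of $\gamma\in\mathfrak C_0$ contains a ball around $\gamma$. So Theorem 2 contains (KN1) and the criterion of [KN] for finite total volume.

Call two assignments of edge lengths *equivalent* if their ratio is bounded above and away from zero. The following condition is invariant under this equivalence.

* **(D)** There is $K$ such that the finite volume ends have $K$-cells $(A_\gamma,\Omega_\gamma)$ with the sets $\Omega_\gamma$ pairwise disjoint.

**Theorem 3 (trees).** Let $\mathcal G$ be a tree.

1. Condition (D) holds if and only if the Gaffney Laplacian is closed for some equivalent assignment of lengths.
2. Suppose that, for some $r>0$, the $r$-clusters have bounded cardinality. Then $\mathbf H_G$ is closed if and only if (D) holds.

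Condition (S) is not geometric. The next result shows that it cannot be replaced by any condition invariant under equivalence of lengths.

**Theorem 4 (sharpness).** There are metric trees $T_t$, $\frac13\le t\le\frac23$, on one combinatorial tree, whose Gaffney Laplacian is closed exactly when $t\neq\frac12$. Their lengths are all equivalent, and the ratio of the lengths of $T_t$ and $T_{1/2}$ tends uniformly to $1$ as $t\to\frac12$.

For the problem in [KN, Remark 4.4], attach graphs $\mathcal G_n$ to the vertices of a ray. Theorem 1 applies for all edge lengths. Suppose the edge lengths of the ray are bounded below and $\sup_n\operatorname{vol}\mathcal G_n<\infty$. Then, by Theorem 2, $\mathbf H_G$ is closed exactly when the distances between distinct ends of $\mathcal G_n$ are bounded below uniformly in $n$. Without the volume bound, graphs of this shape encode uniform left invertibility of stochastic matrices (Proposition 10).

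The proofs use Caccioppoli's cutoff argument and Moser's logarithmic test function [M]. Lemma 5 is a form of a reduction made in [KN]. Related links between separation, Gram matrices and extension theory occur for point interactions in $\mathbb R^3$ [MS].

## 2. Preliminaries

Besides (KN2), we use the following facts from [KMN, §3] and [KN, §§2–3].

* Each $f\in H^1$ extends continuously to the compact space $\mathcal G\cup\mathfrak C$ and vanishes on $\mathfrak C\setminus\mathfrak C_0$. Evaluations at points and at ends are continuous on $H^1$.
* The closure $H^1_0$ of the compactly supported functions consists of the $f\in H^1$ that vanish at all ends.
* The space $N=\ker(\mathbf H_G+1)$ is the $E$-orthogonal complement of $H^1_0$ in $H^1$. The operator $\mathbf H_G$ extends the nonnegative self-adjoint Dirichlet Laplacian $\mathbf H_D$.

These facts give the *Dirichlet principle*: each $f\in N$ is the unique minimizer of $E$ among the functions with the same values at the ends. By Cauchy–Schwarz,
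$$|f(x)-f(y)|^2\le\varrho(x,y)E(f)\qquad(f\in H^1,\ x,y\in\mathcal G\cup\mathfrak C_0).\tag{1}$$

We use freely that $f'=0$ almost everywhere on each level set of $f$. Also, the restriction of $f\in H^1$ to a component of $\{f\ne0\}$, extended by zero, lies in $H^1$. We say that a subset of $\mathcal G$ *contains an end* if it contains a neighbourhood of that end in $\mathcal G$. There are at most countably many free ends.

Put
$$\theta(\mathcal G)=\inf_{0\ne f\in N}\frac{\|f\|^2}{E(f)},$$
with $\theta(\mathcal G)=1$ if $N=\{0\}$.

**Lemma 5.** $\mathbf H_G$ is closed if and only if $\theta(\mathcal G)>0$.

*Proof.* By the open mapping theorem, $\theta(\mathcal G)>0$ if and only if $N$ is closed in $L^2$. The kernel of a closed operator is closed, which gives one direction.

Conversely, let $N$ be closed, and let $f_n\to f$ and $g_n=(\mathbf H_G+1)f_n\to g$ in $L^2$. Then $f_n-(\mathbf H_D+1)^{-1}g_n\in N$, so $f-(\mathbf H_D+1)^{-1}g\in N$. Hence $f\in\operatorname{dom}\mathbf H_G$ and $(\mathbf H_G+1)f=g$. ∎

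Let $\gamma\in\mathfrak C_0$ be free, and let the open set $\Omega$ contain $\gamma$. Then $V(\gamma,\Omega)$ has an element with value $1$ at $\gamma$: take the indicator of a small neighbourhood of $\gamma$ and interpolate on finitely many edges. The *potential* $u_{\gamma,\Omega}$ is the unique minimizer of $E$ among such elements. In particular, $h_\gamma=u_{\gamma,\mathcal G}\in N$.

**Lemma 6.** Let $u=u_{\gamma,\Omega}$.

1. We have $0\le u\le1$ and $\int u\le E(u)$. Moreover, $E(u,g)=E(u)g(\gamma)$ for all $g\in V(\gamma,\Omega)$.
2. If $f\in N$ and $f\ge0$ on $\Omega$, then $f\ge f(\gamma)u$ on $\Omega$. In particular, $u\le h_\gamma$.
3. The set $\{u>0\}$ is connected, contains $\gamma$, and has potential $u$.

*Proof.* (1) Truncation gives $0\le u\le1$. By minimality, $u$ is orthogonal to $g-g(\gamma)u$, which gives the identity. Taking $g=\min(u/\delta,1)$ with $0<\delta<1$ gives $E(u)\ge\int u\min(u/\delta,1)$. Let $\delta\downarrow0$.

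(2) The function $w=(f(\gamma)u-f_+)_+$ vanishes off $\Omega$ and at all ends. Hence $E(w)=E(f(\gamma)u-f,w)=0$.

(3) The function $u$ is positive on a connected neighbourhood of $\gamma$. Deleting any other component of $\{u>0\}$ would lower $E$. Finally, $u\in V(\gamma,\{u>0\})\subset V(\gamma,\Omega)$. ∎

**Lemma 7.** Suppose all finite volume ends are free. Then $N_0=\operatorname{span}\{h_\gamma\}$ is $E$-dense in $N$, and every $f=\sum a_\gamma h_\gamma\in N_0$ satisfies
$$\sum a_\gamma^2\|h_\gamma\|^2\le E(f)\le2\sum a_\gamma^2E(h_\gamma).\tag{2}$$

*Proof.* For $f\in N$, the functions $f_\delta=\operatorname{sgn}(f)(|f|-\delta)_+$ tend to $f$ in $H^1$ as $\delta\downarrow0$. The set of ends where $|f|\ge\delta$ is compact and consists of isolated points, so it is finite. The orthogonal projection of $f_\delta$ onto $N$ therefore lies in $N_0$. This proves density.

The Dirichlet principle and $h_\gamma\ge0$ give the lower bound:
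$$E(f)=E(|f|)\ge E\Big(\sum|a_\gamma|h_\gamma\Big)\ge\Big\|\sum|a_\gamma|h_\gamma\Big\|^2\ge\sum a_\gamma^2\|h_\gamma\|^2.$$

For $\alpha\ne\beta$, the functions $h_\alpha+h_\beta$ and $|h_\alpha-h_\beta|$ agree at the ends. So $E(h_\alpha+h_\beta)\le E(h_\alpha-h_\beta)$, that is, $E(h_\alpha,h_\beta)\le0$.

Now let $F\subset\mathfrak C_0$ be finite, $h=\sum_{\beta\in F}h_\beta$ and $\alpha\in F$. For $t>0$, the function $\min(h+th_\alpha,1)$ agrees with $h$ at the ends. Thus $E(h)\le E(h+th_\alpha)$, and so $E(h,h_\alpha)\ge0$. The two sign conditions give $\sum_{\beta\in F}|E(h_\alpha,h_\beta)|\le2E(h_\alpha)$. The upper bound in (2) follows from $2|a_\alpha a_\beta|\le a_\alpha^2+a_\beta^2$. ∎

## 3. Proofs of Theorems 1 and 2

The first step converts the estimate for a single potential into a comparison of capacities. The constants do not depend on the graph.

**Lemma 8.** Let $u=u_{\gamma,\Omega}$.

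1. If $\|u\|^2\ge\theta E(u)$ with $\theta>0$, then $(\{u\ge\theta/2\},\Omega)$ is a $16\theta^{-4}$-cell of $\gamma$.
2. If $(A,\Omega)$ is a $K$-cell of $\gamma$, then $\|u\|^2\ge\theta_KE(u)$, where $\theta_K=e^{-2\sqrt{5K}}$.

*Proof.* (1) Put $t=\theta/2$, $c=E(u)$, $A=\{u\ge t\}$ and $v=(u-t)_+$. The test function $\min(u/t,1)$ gives $\operatorname{Cap}(\gamma,A,\Omega)\le c/t^2$.

Let $f\in H^1$ with $f(\gamma)=1$. To bound $E_A(f)$ from below we may assume $0\le f\le1$. The function $(1-f)v$ lies in $V(\gamma,\Omega)$ and vanishes at $\gamma$. Hence
$$0=E(u,(1-f)v)=\int(1-f)|v'|^2+\int uv-\int v(u'f'+uf).$$
Since $0\le v\le\mathbf 1_A$, it follows that $\int uv\le c^{1/2}E_A(f)^{1/2}$. On the other hand, Lemma 6(1) gives
$$\int uv\ge\|u\|^2-t\int u\ge(\theta-t)c=tc.$$
Thus $\operatorname{cap}(\gamma,A)\ge t^2c$, and the ratio of the two capacities is at most $t^{-4}$.

(2) Put $\kappa=\operatorname{cap}(\gamma,A)$. Let $\psi$ attain the outer capacity, so that $E(u)\le E(\psi)\le K\kappa$. Put $\delta=e^{-\sqrt{5K}}$ and $w=\log(1+u/\delta)\in H^1$. Lemma 6(1) with $g=\psi^2/(u+\delta)$ gives
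$$0\le E(u,g)=\int\Big(2\psi\psi'w'-\psi^2|w'|^2+\psi^2\frac{u}{u+\delta}\Big).$$
Using $2\psi\psi'w'\le\frac12\psi^2|w'|^2+2|\psi'|^2$, we obtain $\int_A|w'|^2\le4E(\psi)\le4K\kappa$.

Also $0\le w\le u/\delta$ and $w(\gamma)^2\ge5K$. Therefore
$$5K\kappa\le E_A(w)\le4K\kappa+\delta^{-2}\|u\|^2.$$
So $\|u\|^2\ge\delta^2K\kappa\ge\delta^2E(u)$. ∎

The second step shows that groups of ends at a fixed positive distance from each other can be treated separately. No bound on volumes is needed.

**Lemma 9.** Suppose all finite volume ends are free, and $\mathfrak C_0$ is partitioned into classes at mutual distance at least $r>0$. Then $\mathbf H_G$ is closed if and only if there is $M$ such that
$$E(g)\le M\|g\|^2\quad\text{for every class }X\text{ and every }g\in\operatorname{span}\{h_\gamma:\gamma\in X\}.$$

*Proof.* Necessity follows from Lemma 5. For sufficiency, let $f\in N_0$. Put $s=r/4$ and $\eta=\min(\varrho(\cdot,\mathfrak C_0)/s,1)$. Since $\eta^2f\in H_0^1$, we have $E(f,\eta^2f)=0$. Hence
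$$\|\eta f'\|\le2\|\eta'f\|\le2s^{-1}\|f\|.\tag{3}$$

For each of the finitely many classes $X$ on which $f$ is not identically zero, put
$$\chi_X=\min\{1,(2-\varrho(\cdot,X)/s)_+\}.$$
The sets $\{\chi_X>0\}$ are pairwise disjoint. Moreover, $|\chi_X'|\le s^{-1}$, and $\eta=1$ almost everywhere on $\{\chi_X'\ne0\}$. Comparing values at the ends, we can write
$$\chi_Xf=g_X+w_X,\qquad g_X=\sum_{\gamma\in X}f(\gamma)h_\gamma,\qquad w_X\in H^1_0.$$
Both $g_X$ and $f$ are orthogonal to $H^1_0$, so
$$E(w_X)=E(\chi_Xf,w_X)-E(f,\chi_Xw_X)=\int\chi_X'(fw_X'-f'w_X).$$
By Cauchy–Schwarz, $E(w_X)\le\int|\chi_X'|^2(f^2+|f'|^2)$. Summing and using (3),
$$\sum_XE(w_X)\le b\|f\|^2,\qquad b=s^{-2}(1+4s^{-2}).$$
In particular, $\sum_X\|g_X\|^2\le2(1+b)\|f\|^2$.

The function $\sum_X\chi_Xf$ agrees with $f$ at the ends. The Dirichlet principle gives
$$E(f)\le\sum_XE(\chi_Xf)=\sum_X\big(E(g_X)+E(w_X)\big)\le\big(2M(1+b)+b\big)\|f\|^2.$$
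By Lemma 7 this estimate extends to $N$, and Lemma 5 applies. ∎

**Proof of Theorem 1.** Let $\mathbf H_G$ be closed. Then $\theta(\mathcal G)>0$, and all finite volume ends are free by (KN2). Lemma 8(1) with $\Omega=\mathcal G$ gives (C). The lower bound in (2) gives (S) with $\varepsilon=\theta(\mathcal G)$.

Conversely, assume (C) and (S). By (C), all finite volume ends are free. A $K$-cell remains a $K$-cell when $\Omega$ is enlarged to $\mathcal G$, so $\|h_\gamma\|^2\ge\theta_KE(h_\gamma)$ by Lemma 8(2). For a finite sum $g=\sum a_\gamma h_\gamma$ over one $r$-cluster, (2) and (S) give
$$E(g)\le\frac2{\theta_K}\sum a_\gamma^2\|h_\gamma\|^2\le\frac{2}{\theta_K\varepsilon}\|g\|^2.$$
By Lemma 9, $\mathbf H_G$ is closed.

If $\mathfrak C_0$ is uniformly separated, then for small $r$ the clusters are singletons, and (S) is automatic. ∎

**Proof of Theorem 2.** Let $M$ be an upper bound for $\operatorname{vol}B(\gamma,r_0)$.

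Suppose $\mathbf H_G$ is closed, and let $\gamma\ne\gamma'$ be in $\mathfrak C_0$. They are free by (KN2). Let $e$ minimize $E$ subject only to $e(\gamma)=1$. Then $e\in N$ and $e\ge0$, so $h_\gamma\le e$ by Lemma 6(2). Comparing $e$ with $(1-\varrho(\cdot,\gamma)/r_0)_+$ gives
$$\|h_\gamma\|^2\le E(e)\le(1+r_0^{-2})M.$$
By (1), $E(h_\gamma)\ge1/\varrho(\gamma,\gamma')$. Hence
$$\varrho(\gamma,\gamma')\ge\frac{\theta(\mathcal G)}{(1+r_0^{-2})M}.$$

Conversely, let $\mathfrak C_0$ be uniformly separated. Choose $r>0$ smaller than each of $1$, $r_0$, $\operatorname{diam}\mathcal G$ and the separation constant. Put $A=B(\gamma,r/2)$. The function $\min\{1,(2-2\varrho(\cdot,\gamma)/r)_+\}$ shows that
$$\operatorname{Cap}(\gamma,A,\mathcal G)\le(1+4r^{-2})M.$$
Every $x\in B(\gamma,r/4)$ is an endpoint of a simple arc $I$ of length $l=r/4$, and this arc lies in $A$. For $f\in H^1$,
$$f(x)^2\le\frac2l\int_If^2+2l\int_I|f'|^2\le\frac8rE_A(f).$$
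Letting $x\to\gamma$ gives $\operatorname{cap}(\gamma,A)\ge r/8$. So (C) holds, and Theorem 1 applies. ∎

## 4. Proof of Theorem 3

### 4.1. On a tree, closedness implies (D)

Let $\mathcal G$ be a tree with $\mathbf H_G$ closed. Then all finite volume ends are free. Fix $0<\theta<\theta(\mathcal G)$, and consider the quadratic form
$$q(f)=\|f\|^2-\theta E(f).$$
Fix a finite set $F\subset\mathfrak C_0$. We will cut the tree into pieces containing one end of $F$ each, with no loss in the constant $\theta$.

A *domain* is a component of the complement of a finite subset of $\mathcal G$. For a domain $\Omega$, put
$$W_\Omega=\{g\in H^1_0:g=0\text{ off }\Omega\},\qquad N_\Omega=\operatorname{span}\{u_{\gamma,\Omega}:\gamma\in F,\ \Omega\text{ contains }\gamma\}.$$
Thus $N_\Omega$ consists exactly of the $H^1$ functions that vanish off $\Omega$ and on $\mathfrak C\setminus F$, and are orthogonal to $W_\Omega$. Call $\Omega$ *good* if $q>0$ on $N_\Omega\setminus\{0\}$, and *bad* otherwise. The whole tree is good.

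For $x\in\Omega$, let $k_x\in W_\Omega$ represent evaluation at $x$ on $W_\Omega$, and put $W^x=\{g\in W_\Omega:g(x)=0\}$. Then $k_x(x)>0$ and $W_\Omega=W^x\oplus\mathbb Rk_x$. By (1), the map $x\mapsto k_x$ is continuous into $H^1$.

If $\Omega'$ is the component of $\Omega\setminus\{x\}$ containing $\gamma$, then
$$u_{\gamma,\Omega'}=u_{\gamma,\Omega}-\frac{u_{\gamma,\Omega}(x)}{k_x(x)}\,k_x.\tag{4}$$
Indeed, both sides are orthogonal to $W^x$, and their difference lies in $W^x$. So this potential depends continuously on $x\in\Omega$.

**Step 1.** *If $\Omega$ is good and $x\in\Omega$, then at most one component of $\Omega\setminus\{x\}$ is bad.*

Suppose two components $\Omega_1,\Omega_2$ are bad. Choose nonzero $f_i\in N_{\Omega_i}$ with $q(f_i)\le0$. Both functions are orthogonal to $W^x$, and some nontrivial combination $f=a_1f_1+a_2f_2$ is also orthogonal to $k_x$. Then $0\ne f\in N_\Omega$, but $q(f)=a_1^2q(f_1)+a_2^2q(f_2)\le0$. This is a contradiction.

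**Step 2.** *Let a good domain $\Omega$ contain two ends $\gamma\neq\gamma'$ of $F$. Then the double ray $R\subset\Omega$ joining them has a point $x$ for which all components of $\Omega\setminus\{x\}$ are good.*

Suppose not. By Step 1, each $x\in R$ then has exactly one bad component.

Let $x$ move in the interior of an edge of $R$. The ends of $F$ on each of its two sides do not change. By (4), badness of a given side means that a finite matrix, depending continuously on $x$, is not positive definite. This is a closed condition on $x$. Since the open edge is connected, the same side is bad throughout. Orient the edge towards that side.

If an edge is oriented from $v$ to $w$, let $x\to v$ in (4). This shows that the component of $\Omega\setminus\{v\}$ containing $w$ is bad. By Step 1, no vertex of $R$ has two outgoing edges.

As $x\to\gamma$ along $R$, the volume of the component $\Omega'$ containing $\gamma$ tends to zero. Moreover,
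$$\|u_{\gamma,\Omega'}\|^2\le\operatorname{vol}\Omega',\qquad E(u_{\gamma,\Omega'})\ge1/\varrho(x,\gamma).$$
So the edges near $\gamma$ point towards $\gamma$. Likewise, the edges near $\gamma'$ point towards $\gamma'$. Some vertex of $R$ must therefore have two outgoing edges, a contradiction.

Each cut in Step 2 separates two ends of $F$. After finitely many cuts we obtain pairwise disjoint good domains, one for each $\gamma\in F$. Their potentials $u^F_\gamma$ satisfy
$$\theta E(u_\gamma^F)\le\|u_\gamma^F\|^2,\qquad0\le u_\gamma^F\le h_\gamma.\tag{5}$$

**Step 3.** *Passage to all ends.*

For $0\le g\in H^1_0$ and $t>0$, the function $(u_\gamma^F-tg)_+$ competes in the minimization defining $u_\gamma^F$. Hence
$$E(u_\gamma^F,g)\le0\qquad(0\le g\in H_0^1).\tag{6}$$

Exhaust the countable set $\mathfrak C_0$ by finite sets $F$. By (5), along a diagonal subsequence each $u_\gamma^F$ converges weakly in $H^1$ to some $v_\gamma\ge0$. The convergence is pointwise on $\mathcal G\cup\mathfrak C$, and it holds in $L^2$ by domination. Consequently:

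* the sets $\Omega_\gamma=\{v_\gamma>0\}$ are pairwise disjoint;
* $v_\gamma\in V(\gamma,\Omega_\gamma)$ and $v_\gamma(\gamma)=1$;
* $v_\gamma$ satisfies (5) and (6).

Put $u=u_{\gamma,\Omega_\gamma}$ and $g=(v_\gamma-u)_+$. The function $g$ vanishes off $\Omega_\gamma$ and at all ends, so $E(g)=E(v_\gamma,g)-E(u,g)\le0$. Thus $v_\gamma\le u$, and
$$\theta E(u)\le\theta E(v_\gamma)\le\|v_\gamma\|^2\le\|u\|^2.$$
Lemma 8(1) now gives (D) with $K=16\theta^{-4}$.

### 4.2. Proof of part 1

Passing to equivalent lengths changes all volumes and capacities by bounded factors, so it preserves (D). By §4.1, closedness for some equivalent lengths therefore implies (D).

The converse holds on every graph. Assume (D), and let $\psi_\gamma$ attain $\operatorname{Cap}(\gamma,A_\gamma,\Omega_\gamma)$. Put $A=\bigcup A_\gamma$. Let $\omega=1/(2K)$ on $A$ and $\omega=1$ elsewhere, and give each edge $e$ the new length $\int_e\omega$. These lengths are equivalent to the old ones.

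Identify old and new edges by the bi-Lipschitz maps $x\mapsto\int_0^x\omega$. The new norms are
$$\widetilde E(f)=\int(\omega^{-1}|f'|^2+\omega f^2),\qquad\|f\|_\sim^2=\int\omega f^2.$$
Let $f$ belong to the space $N_0$ of the new graph, and put $\Psi=\sum f(\gamma)\psi_\gamma$. Then $\Psi$ agrees with $f$ at the ends, and $\Psi'=0$ almost everywhere on $A$. Therefore
$$\widetilde E(f)\le\widetilde E(\Psi)\le E(\Psi)\le K\sum f(\gamma)^2\operatorname{cap}(\gamma,A_\gamma)\le KE_A(f)\le\tfrac12\widetilde E(f)+2K^2\|f\|_\sim^2.$$
So $\widetilde E(f)\le4K^2\|f\|^2_\sim$. By Lemmas 7 and 5, the new Gaffney Laplacian is closed. ∎

### 4.3. Proof of part 2

Necessity is §4.1. Assume (D), and put $u_\gamma=u_{\gamma,\Omega_\gamma}$. By Lemma 8(2), $E(u_\gamma)\le L^2\|u_\gamma\|^2$, where $L=\theta_K^{-1/2}$. The sets $O_\gamma=\{u_\gamma>0\}$ are pairwise disjoint, and they are connected by Lemma 6(3).

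Let $f=\sum_{\gamma\in F}a_\gamma h_\gamma$, where $\#F=k\geq1$ and all $a_\gamma\ne0$. We claim that $f$ has constant sign on $O_\gamma$ for some $\gamma\in F$.

Call the components of $\{f\ne0\}$ *nodal domains*. Each nodal domain $D$ contains an end of $F$. Otherwise $f\mathbf 1_D\in H_0^1$, and $E(f\mathbf 1_D)=E(f,f\mathbf 1_D)=0$. So the number $p$ of nodal domains is at most $k$.

Let $Z\subset\mathcal G$ be the set of their boundary points. Since $f''=f$ on edges, some outgoing derivative of $f$ is nonzero at each $z\in Z$. These derivatives sum to zero, so $z$ borders at least two nodal domains. Because $\mathcal G$ is a tree, the bipartite incidence graph between nodal domains and points of $Z$ is a forest. Counting its edges gives $2\#Z'\le p+\#Z'-1$ for every finite $Z'\subset Z$. Hence $\#Z\le k-1$.

One of the $k$ disjoint sets $O_\gamma$, $\gamma\in F$, therefore misses $Z$. It is connected and meets a nodal domain, so it lies in that domain. This proves the claim.

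For this $\gamma$, Lemma 6(2) and (3), applied to $\pm f$, give $|f|\ge|a_\gamma|u_\gamma$. Thus
$$E(a_\gamma h_\gamma)^{1/2}\le|a_\gamma|E(u_\gamma)^{1/2}\le L\|f\|,\qquad\|f-a_\gamma h_\gamma\|\le(1+L)\|f\|.$$
Induction on $k$ yields
$$E(f)^{1/2}\le\big((1+L)^k-1\big)\|f\|.$$
If the $r$-clusters have bounded cardinality, Lemma 9 shows that $\mathbf H_G$ is closed. ∎

## 5. Sharpness

Let $P=(p_{ij})$ be a finite rectangular matrix with nonnegative entries and row sums $1$, whose bipartite support graph is connected. Put $s_j=\sum_ip_{ij}$ and
$$\lambda(P)=\min\Big\{|Pa|^2:\sum_js_ja_j^2=1\Big\},$$
where $|\cdot|$ is the Euclidean norm.

For an integer $m\ge1$, build a *block* with a vertex $x_i$ for each row and a vertex $y_j$ for each column:

* Join $x_i$ to $y_j$ by an edge of length $1/(mp_{ij})$ whenever $p_{ij}>0$.
* Attach $m$ pendant edges of length $1$ to each $x_i$.
* Attach to each $y_j$ a ray of total length $m^{-2}$, and call its end $\gamma_j$.

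Given sequences $(P_n)_{n\ge1}$ and $(m_n)_{n\ge1}$, take a ray with unit edges. Join its $n$th vertex to the vertex $y_1$ of the $n$th block by a unit edge. The resulting graph has the shape considered in [KN, Remark 4.4].

**Proposition 10.** Suppose each $m_n$ exceeds a threshold that depends only on $n$, the size of $P_n$, and a lower bound for the nonzero entries of $P_n$. Then $\mathbf H_G$ is closed if and only if $\liminf_n\lambda(P_n)>0$.

*Proof.* The finite volume ends are those of the blocks, and they are free. Let $\theta_n>0$ be the minimum of $\|f\|^2/E(f)$ over nonzero $f$ in the span of the $h_\gamma$ belonging to the $n$th block. By Lemma 9, $\mathbf H_G$ is closed if and only if $\liminf\theta_n>0$.

Fix a block, and let $f=\sum a_jh_{\gamma_j}$ with $\sum s_ja_j^2=1$. Implied constants below depend only on the size of $P$ and a lower bound for its nonzero entries. We have $|f|\le\sum|a_j|=O(1)$.

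We use the Dirichlet principle twice. First, replace $f$ outside the block by the function that goes linearly to zero along the connecting edge and vanishes beyond it. This shows that the complement of the block contributes $O(1)$ to $E(f)$. Second, compare $f$ with the function that equals $a_j$ on the $j$th ray, goes linearly to zero along the other edges at $y_j$, and vanishes elsewhere. This gives
$$E(f)\le m+O(1).$$
By (1), it follows that $f(y_j)=a_j+O(m^{-1/2})$.

Put $\xi_i=f(x_i)$ and $\tau=\tanh1$. On a pendant edge at $x_i$ we have $f(x)=\xi_i\cosh(1-x)/\cosh1$. Its outgoing derivative at $x_i$ is $-\tau\xi_i$, and it contributes $\tau\xi_i^2$ to $E(f)$. Since $f''=f=O(1)$, the Kirchhoff condition at $x_i$ reads
$$m\sum_jp_{ij}\big(f(y_j)-\xi_i\big)-m\tau\xi_i=O(m^{-1}).$$
Hence $\xi=Pa/(1+\tau)+O(m^{-1/2})$.

Apart from its pendant edges, the block has volume $O(m^{-1})$. So there is an absolute constant $\beta>0$ with
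$$m^{-1}\|f\|^2=\beta|Pa|^2+O(m^{-1/2}).$$
The inequality $(y-\xi)^2+\tau\xi^2\ge\frac{\tau}{1+\tau}y^2$ also gives
$$m^{-1}E(f)\ge\sum_{i,j}p_{ij}\big((f(y_j)-\xi_i)^2+\tau\xi_i^2\big)\ge\frac{\tau}{1+\tau}-O(m^{-1/2}).$$
Since $\tau/(1+\tau)>\frac13$, for sufficiently large $m_n$ we obtain
$$\tfrac12\big(\beta\lambda(P_n)-\tfrac1n\big)\le\theta_n\le3\big(\beta\lambda(P_n)+\tfrac1n\big).$$
The proposition follows. ∎

**Proof of Theorem 4.** For $t\in[\frac13,\frac23]$, define the $(n+1)\times n$ matrix $P_n$ by
$$P_na=\big(a_1,\ ta_1+(1-t)a_2,\ \dots,\ ta_{n-1}+(1-t)a_n,\ a_n\big).$$
Its support graph is a path, so the construction produces a tree $T_t$. Its nonzero entries are at least $\frac13$, so we can choose $m_n\ge n$ independently of $t$. Corresponding lengths in $T_t$ and $T_{1/2}$ then have ratio $1$, $1/(2t)$ or $1/(2-2t)$. All column sums of $P_n$ lie in $[1,2]$.

Let $t>\frac12$, and put $a_{n+1}=0$. Then
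$$|P_na|\ge\big|(ta_j+(1-t)a_{j+1})_{j=1}^n\big|\ge(2t-1)|a|.$$
By symmetry, $\lambda(P_n)\ge(2t-1)^2/2$ for every $t\neq\frac12$. For $t=\frac12$, the vector $a_j=(-1)^j$ gives $\lambda(P_n)\le2/n$. Now apply Proposition 10. ∎

The tree $T_{1/2}$ satisfies (D) by Theorem 3(1), and hence (C), but its Gaffney Laplacian is not closed. So neither (S) in Theorem 1 nor the bound on clusters in Theorem 3(2) can be omitted.

Both implications of Theorem 2 fail without the volume bound. The tree $T_{1/3}$ has a closed Gaffney Laplacian, although its finite volume ends are not uniformly separated.

For the other implication, let the positive integers $m_n$ tend to infinity, arbitrarily slowly. Take a ray with unit edges, and attach to its $n$th vertex $v_n$ both $m_n$ pendant unit edges and a ray of total length $m_n^{-1/2}$. The ends $\gamma_n$ of the short rays form $\mathfrak C_0$ and are uniformly separated.

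Write $h=h_{\gamma_n}$ and $m=m_n$. A linear test function on the short ray gives $E(h)\le2\sqrt m$. By Lemma 6(1),
$$m\tau h(v_n)\le\int h\le2\sqrt m.$$
Truncation shows that $h\le h(v_n)$ off the short ray. Therefore
$$\|h\|^2\le m^{-1/2}+h(v_n)\int h=O(1),\qquad E(h)\ge\sqrt m\,\big(1-h(v_n)\big)^2\to\infty.$$
By Lemma 5, $\mathbf H_G$ is not closed.

## References

[KMN] A. Kostenko, D. Mugnolo, N. Nicolussi, *Self-adjoint and Markovian extensions of infinite quantum graphs*, J. London Math. Soc. 105 (2022); arXiv:1911.04735.

[KN] A. Kostenko, N. Nicolussi, *A note on the Gaffney Laplacian on infinite metric graphs*, J. Funct. Anal. 281 (2021); arXiv:2108.08185. Numbering follows the arXiv version.

[M] J. Moser, *On Harnack's theorem for elliptic differential equations*, Comm. Pure Appl. Math. 14 (1961), 577–591.

[MS] M. M. Malamud, K. Schmüdgen, *Spectral theory of Schrödinger operators with infinitely many point interactions and radial positive definite functions*, J. Funct. Anal. 263 (2012); arXiv:1208.1203.
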